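# Exact semantic thresholds in a feedback-control Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semantic information is the part of an agent's correlation with its environment that it needs to remain viable. Sowinski, Frank and Ghoshal simulated an agent that kicks Kuramoto oscillators to keep them desynchronized. They found a semantic threshold on the fully connected graph but not on sparse graphs, and proposed that graph density separates the two cases. Here we calculate the threshold exactly in the limit of large degree. On graphs with $N$ nodes and degree $k\ge N^{2/3+c}$, away from marginal couplings, the best lifetime viability of any agent with information rate $R$ tends to $\min(1,R/R^*)$. For kicks of size $\alpha$, the threshold $R^*$ is $2\sec^2(\alpha/2)$ times the sum of the growth rates of the unstable collective modes. On the fully connected graph it is independent of $N$. We also locate the stability threshold of the original local agent on sparse random regular graphs. It lies at an explicit multiple of $1/k$ bits per kick, even as the density tends to zero. Low density therefore does not remove the semantic threshold.

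## I. Introduction

An organism is correlated with its surroundings in many ways, and only some of these correlations keep it alive. Kolchinsky and Wolpert [1] made this distinction quantitative. One scrambles the correlations between agent and environment, records the best viability compatible with each amount of remaining information, and asks how little information preserves full viability. In a model of foraging this procedure produced a plateau in viability, whose edge was named the *semantic threshold* [2].

Sowinski, Frank and Ghoshal [3] (SFG24) applied the idea to an agent that opposes synchronization in a network of oscillators. Their simulations showed a threshold on the fully connected graph and none on Poisson or scale-free graphs of mean degree four. They suggested that the deciding parameter is the density $\langle k\rangle/N$. Their evidence is numerical and concerns one family of sensors, so it gives neither a formula for the threshold nor a limit on what other agents could achieve.

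Control theory suggests what such a formula might look like. The data rate needed to stabilize a linear system is set by its unstable eigenvalues [4,5]. So is the necessary signal-to-noise ratio [6], which is the closest precedent for our first theorem. Recent work bounds the information needed under nonlinear sensing of linear systems [7] and for maintaining a prescribed steady state [8]. The oscillator problem has additional difficulties: incoherence is not a fixed point of the $N$-body dynamics, the nonlinear force is as large as the linear one, and the kicks supply both the control and the noise.

For oscillators, it is known that very weak feedback can sustain incoherence [9], and event-triggered desynchronizing controllers have been constructed [10]. Takemoto [11] analyzed sign-based kicks driven by the global phase, using an Ott–Antonsen approximation, and found bistability with noise-induced escape. These works do not determine an information cost.

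In this paper we prove two results. The first gives the whole viability curve, optimized over all agents, together with an agent that attains it. The second gives the stability threshold for the agent and scrambling protocol of SFG24 on graphs of vanishing density. In Sec. II we list our modelling choices. In Sec. III we define the model and state the results, and in Sec. IV we discuss their meaning and limits. Five Appendixes contain the proofs.

## II. Preliminaries

We follow the four steps laid out in SFG24, with these choices.

- **Decomposition.** The oscillators and kicks are those of SFG24. As in their Appendix B, visits to each node form a Poisson process. We keep the kicks discrete and make no diffusion approximation.
- **Correlations.** We count the information that the direction of each kick carries about the history of the environment.
- **Viability.** SFG24 allow either an expected lifetime or an efficacy, and simulate the latter. Our optimal curve is for the lifetime. Both theorems also show when the efficacy reaches its maximum.
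- **Scrambling.** We first optimize over all agents with a given information rate, in the spirit of [1]. We then return to the noisy sensor of SFG24.

Information is measured in nats and limits are taken as $N\to\infty$. The letter $C$ denotes constants independent of $N$ and of the agent. Norms are Euclidean or operator norms unless marked, and products of vectors are taken componentwise.

## III. Kuramoto Model with Information-Limited Control

### A. Decomposition into agent and environment

#### 1. Environment

Let $A$ be the adjacency matrix of a simple graph with maximum degree $k$, and put $P=A/k$. With $z_j=e^{i\theta_j}$, the local mean fields are $w=Pz$, with phases $\phi_j=\arg w_j$. The global order parameter is $r=|\sum_jz_j|/N$. Between kicks,

$$\dot\theta_j=\omega_j+K\,\mathrm{Im}(w_j\bar z_j),\tag{1}$$

so the coupling per edge is $\sigma=K/k$. Initial phases are independent and uniform unless stated otherwise.

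#### 2. Agent

Nodes are visited at the times of independent Poisson processes with rates $\beta_j$. The choice in SFG24 is $\beta_j=\beta k_j/\langle k\rangle$. A visit sends $\theta_j\mapsto\theta_j+\alpha\kappa$, where $0<\alpha<\pi$ is fixed and the agent chooses $\kappa=\pm1$.

Let $m_j(t)\in[-1,1]$ be the conditional mean of $\kappa$, given the history of the environment and a visit to $j$ at time $t$. Every causal agent, including one with memory or private randomness, defines such a process. The fully scrambled, or *blind*, agent has $m=0$.

#### 3. Dynamics

Subtracting the mean effect of the kicks gives the exact equations

$$dz_j^n=\Big[in\omega_j-\beta_j(1-\cos n\alpha)+i\big(nK\,\mathrm{Im}(w_j\bar z_j)+\beta_jm_j\sin n\alpha\big)\Big]z_j^n\,dt+dM_{n,j},\tag{2}$$

where the $M_{n,j}$ are martingales. For $n=1$, with $B=\mathrm{diag}(\beta_j)$, this reads

$$dz=(Lz+u+q)\,dt+dM_1,\qquad u=i\sin\alpha\,B\,mz,\qquad q=-\tfrac K2z^2\bar w,\tag{3}$$

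where

$$L=L_0+\tfrac K2P,\qquad L_0=\mathrm{diag}\big(i\omega_j-\beta_j(1-\cos\alpha)\big).$$

### B. Coarse-graining and correlations

The matrix $L$ describes small departures from incoherence under the blind agent. Let $\lambda_1,\dots,\lambda_d$ be its eigenvalues with positive real part, counted with multiplicity. The corresponding mode amplitudes will be our coarse-grained variables.

A kick with conditional mean $m$ has entropy $\ln2-\iota(m)$, where

$$\iota(m)=\sum_{n\ge1}\frac{m^{2n}}{2n(2n-1)},\qquad \frac{m^2}{2}\le\iota(m)\le\frac{m^2}{2}+m^4 .$$

The information used up to a horizon $T$ is

$$\mathcal I=\mathbb E\int_0^T\dot{\mathcal I}\,dt,\qquad\dot{\mathcal I}=\sum_j\beta_j\,\iota(m_j).\tag{4}$$

For a kick that is unbiased on average, $\mathbb E\,\iota(m)$ is the mutual information between $\kappa$ and the history, including the visited node. In general $\mathcal I$ is the relative entropy between the actual and fully scrambled histories, the cost used in Kullback–Leibler control [12]. It charges for any predictability of the kicks, including a fixed preference for one direction.

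### C. Viability measure $\mathcal V$

The system fails when some neighborhood develops coherence $\delta$. We define

$$\tau=\inf\{t:\max_j|w_j(t)|\ge\delta\},\qquad\mathcal V=\frac{\mathbb E[\min(\tau,T)]}{T}.$$

The optimal viability curve is

$$\mathcal V^*(R)=\sup\{\mathcal V:\ \mathcal I\le RT\},$$

where the supremum runs over all agents.

The efficacy of SFG24 is $\mathcal E=1-\mathbb E[r]/r_{\rm free}$, where $r_{\rm free}$ is the mean order parameter without an agent. We refer to it only when the free system synchronizes, so that $r_{\rm free}$ stays away from zero. Then $\mathcal E\to1$ exactly when $\mathbb E[r]\to0$.

### D. Scrambling and semantic content

#### 1. The optimal agent

Fix $K$, $\alpha$ and a small $c>0$. We assume:

- **(H1)** $k\ge N^{2/3+c}$, $\;c\le\beta_j\le1/c$, $\;|\omega_j|\le N^2$, and $N\le T\le N^{1/c}$.
- **(H2)** $d\ge1$, and $\|(p-L)^{-1}\|\le1/c$ for every imaginary $p$.

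The second assumption says that blind kicks leave an instability and that no mode is marginal. We verify it for several families of graphs below.

**Theorem 1.** *Assume (H1) and (H2), and set*

$$R^*=2\sec^2\!\Big(\frac\alpha2\Big)\sum_{n=1}^d\mathrm{Re}\,\lambda_n.\tag{5}$$

*There is $\delta_0=\delta_0(K,\alpha,c)>0$ such that, for every fixed $\delta\in(0,\delta_0]$ and $x\ge0$,*

$$\mathcal V^*(xR^*)\longrightarrow\min(x,1).$$

The proof occupies Appendixes A–C. Below $R^*$ every nat buys the same viability, and above it further information buys none. The agent that attains the bound keeps $r=O(\ln^4N/\sqrt k)$ with probability tending to one while it operates. For $x>1$ its efficacy therefore also tends to one.

The constants in Eq. (5) have a simple interpretation. Feedback of gain $G$ on a mode with growth rate $\lambda$ costs information proportional to $G^2/(G-\lambda)$, which is smallest at $G=2\lambda$. A kick displaces $z_j$ by $(\cos\alpha-1+i\kappa\sin\alpha)z_j$, and the agent steers only a fraction $\cos^2(\alpha/2)$ of the squared displacement.

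#### 2. Dependence on topology

Take a regular graph with $\beta_j=\beta$. Draw the frequencies independently from an even unimodal density $g$ of finite variance, and put

$$D=\beta(1-\cos\alpha),\qquad\chi(p)=\int\frac{g(\omega)\,d\omega}{p+D-i\omega},\qquad K_0=\frac2{\chi(0)}.$$

For $K>K_0$ let $\lambda(K)>0$ solve $K\chi(\lambda)=2$. This is the Strogatz–Mirollo dispersion relation [13]; see [14] for its form on graphs.

**Corollary.** *Assume (H1) and $K>K_0$. Suppose every eigenvalue $\mu$ of $P$ is either at most $K_0/K-c$ or within $o(1)$ of a fixed finite subset of $(K_0/K,1]$. Then, with probability tending to one over the frequencies, (H2) holds for some constant and*

$$R^*=(1+o(1))\,2\sec^2\!\Big(\frac\alpha2\Big)\sum_{\mu>K_0/K}\lambda(K\mu).\tag{6}$$

This is proved in Appendix D. Writing $R_1=2\sec^2(\alpha/2)\lambda(K)$, we obtain the following thresholds in the degree range of (H1).

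| Graph | Density | Threshold |
|---|---|---|
| Fully connected | $1$ | $R_1$ |
| Random $k$-regular, $k\le N/2$ | $k/N$ | $R_1$ |
| Ring of cliques of degree $k$ | $k/N$ | $(N/k)R_1$ |

The second row uses the fact that, with probability tending to one, all nontrivial adjacency eigenvalues of a random regular graph with $3\le k\le N/2$ are $O(\sqrt k)$ [15]. The third graph is the Cartesian product of a cycle with a complete graph on $k-1$ nodes. Its matrix $P$ has $N/(k-1)$ eigenvalues equal to $1-O(1/k)$, and the rest are $O(1/k)$.

The first two rows have different densities and the same threshold. The last two have the same density and different thresholds.

For the parameters of SFG24 (standard Gaussian frequencies, $\alpha=0.5$, $\beta=0.16$), the formulas give $K_0\approx1.62$. At $K=2$ they give $\lambda\approx0.283$ and $R_1\approx0.87$ bits per unit time. The kicks can carry $\beta N$ bits per unit time, so on the fully connected graph a fraction of order $1/N$ of this capacity is semantic.

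#### 3. The noisy local sensor

The optimal agent uses the frequencies and all the phases. The agent of SFG24 uses only $\theta_j$ and an estimate $\hat\phi_j$, uniform on $(\phi_j-\eta\pi,\phi_j+\eta\pi)$. It kicks with $\kappa=\mathrm{sgn}\sin(\theta_j-\hat\phi_j)$. For $\eta\ge1/2$ their error probability is equivalent to

$$m_j=\frac{\mathrm{sgn}\sin(\theta_j-\phi_j)}{\eta}\,\min\Big\{1-\eta,\ \frac{\mathrm{dist}(\theta_j-\phi_j,\pi\mathbb Z)}{\pi}\Big\}.\tag{7}$$

To test stability we allow a small seed of coherence. The initial phases are now independent with density $(1+2\zeta_0k^{-1/2}\cos\theta)/2\pi$, where $\zeta_0\ge0$.

**Theorem 2.** *Consider $k$-regular graphs whose nontrivial adjacency eigenvalues are $O(\sqrt k)$, with $k\le N^{1-c}$ and $k\to\infty$ arbitrarily slowly. Let the frequencies be independent standard Gaussians, $\beta_j=\beta$, $\alpha/\pi$ irrational, $K>K_0$, and $N\le T\le N^{1/c}$. Set $(1-\eta)/\eta=a/\sqrt k$ with $a>0$ fixed, and define*

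$$a^*=\frac{\sqrt\pi\,(K-K_0)}{2\beta\sin\alpha}.\tag{8}$$

*(i) If $a>a^*$ and $\zeta_0\ge0$ is small enough, then $\sup_{t\le T}\sqrt k\,r(t)\le C\zeta_0+o(1)$ with probability tending to one.*

*(ii) If $a<a^*$, then for every $\zeta_0>0$, $\;\sup_{t\le T}\sqrt k\,r(t)\to\infty$ in probability.*

The proof is in Appendix E. At the threshold, the information per kick is asymptotically

$$\frac{(a^*)^2}{2k}=\frac{\pi\,(K-K_0)^2}{8k\,\beta^2\sin^2\alpha}.\tag{9}$$

This expression contains the degree but not $N$. By part (i), the efficacy tends to its maximum value although the sensor is almost completely scrambled and $k/N\to0$. A better sensor has nothing left to gain. This contradicts the density proposal for the agent, protocol and efficacy of SFG24, at every fixed $K>K_0$.

A plateau also exists without any spectral assumption if the local agent can read $|w_j|$. Take $m_j=-K\,\mathrm{Im}(w_j\bar z_j)/(\beta_j\sin\alpha)$, and go blind if this ever leaves $[-1,1]$. This choice cancels the coupling in Eq. (2) for $n=1$, so $z$ equals the noise process $\xi_1$ of Appendix A. The bounds there give $\mathbb E|(P\xi_1)_j|^2\le C/k$ and, with probability tending to one, $\max_j|w_j|\le\ln^2N/\sqrt k$ throughout $[0,T]$. Hence $O(1/k)$ nats per kick give $\mathcal V\to1$ whenever $k\gg\ln^4N$ and the other conditions in (H1) hold.

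## IV. Discussion

We have shown that the optimal viability curve becomes exactly piecewise linear, and that its corner is a spectral sum. The necessary information concerns only the unstable collective modes. Topology matters through how many of these there are and how fast they grow.

For the local sensor on random regular graphs, the relevant parameter is the degree. A neighborhood of size $k$ detects global coherence $r$ with signal-to-noise ratio $\sqrt k\,r$. Density instead measures the inefficiency of this sensor: where both theorems apply, it needs of order $N/k$ nats per unit time for stability, while the optimal agent needs of order one.

Equation (8) also suggests why SFG24 saw no plateau at mean degree four. At their parameters and $K=2$ it gives $a^*\approx4.4$, so the required bias $a^*/\sqrt k$ exceeds one until $k\approx20$. This is an extrapolation, since our theorems do not cover $k=4$ or scale-free graphs.

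The results are asymptotic, assume Poisson visits, and concern fixed supercritical couplings over polynomially long times. They describe the prevention of synchrony and do not address recovery from it. Theorem 2(ii) requires a seed. The best possible performance of an agent confined to one neighborhood of a sparse graph remains open.

## Appendix A: Bounds on the Fluctuations

This appendix does not use the lower bound on $k$. For $n=1,2$ let $L_0^{(n)}=\mathrm{diag}(in\omega_j-\beta_j(1-\cos n\alpha))$. Choose a constant $\gamma>0$ so that all these damping rates are at least $4\gamma$. Variation of constants in Eq. (2) gives $z^n=\xi_n+e_n$, where

$$\xi_n(t)=e^{L_0^{(n)}t}z^n(0)+\int_0^te^{L_0^{(n)}(t-s)}dM_n(s),$$

$$|e_{n,j}(t)|\le C\int_0^te^{-4\gamma(t-s)}\big(|w_j|+|m_j|\big)\,ds.\tag{A1}$$

In particular $|\xi_{n,j}|\le C$.

**Linear functionals.** Let $\Xi=v(0)^Tz^n(0)+\int_0^tv(s)^TdM_n(s)$, with $v$ deterministic and $\|v(s)\|\le e^{-(t-s)/C}$. A kick at $j$ contributes at most $2|v_j|$, and $e^x-1-x\le2x^2$ for $|x|\le2$. The exponential martingale, with Hoeffding's lemma for the initial term, gives

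$$\mathbb E\,e^{\mathrm{Re}\,\Xi}\le\exp\Big(\tfrac12\|v(0)\|^2+8\int_0^t\sum_j\beta_j|v_j|^2ds\Big)\le C.$$

Applying this to $\pm v$ and $\pm iv$ gives $\Pr(|\Xi|>x)\le Ce^{-x/2}$ for every agent.

Divide $[0,T]$ into cells of length $N^{-p}$, with $p$ a large constant. With probability $1-o(1)$ no cell contains two visits. Between visits all derivatives are polynomially bounded, so the functionals used below change by $O(1)$ within a cell. A union bound over the grid shows that polynomially many of them stay below $\ell=\ln^2N$ on all of $[0,T]$, with probability $1-o(1)$.

Apply this along the singular vectors of a deterministic linear map $F$ from $\mathbb C^N$ to a Hilbert space. With probability $1-o(1)$,

$$\sup_{t\le T}\|F\xi_n(t)\|\le\ell\,\|F\|_{\rm HS},\tag{A2}$$

where HS denotes the Hilbert–Schmidt norm.

**Bilinear functionals.** Fix $t$ and consider the martingales $\tilde\xi_n(s)=e^{L_0^{(n)}(t-s)}\xi_n(s)$ for $s\le t$. Distinct nodes start independent and never jump together, so $\mathbb E\|F\tilde\xi_n(s)\|^2\le C\|F\|_{\rm HS}^2$.

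If $F$ is a square matrix with zero diagonal, then $\tilde\xi_2^TF\bar{\tilde\xi}_1$ is also a martingale. Its initial mean square is $\|F\|_{\rm HS}^2$. Its jump at node $j$ is at most $2e^{-4\gamma(t-s)}(|(F\bar{\tilde\xi}_1)_j|+|(F^T\tilde\xi_2)_j|)$. Summing the expected squared jumps gives

$$\mathbb E\,|\xi_2(t)^TF\bar\xi_1(t)|^2\le C\|F\|_{\rm HS}^2.\tag{A3}$$

## Appendix B: Reduction to the Unstable Modes

### 1. Linear algebra

Let the rows of the $d\times N$ matrix $U$ span the left unstable subspace of $L$, normalized so that

$$UL=JU,\qquad UBU^*=I.$$

Then $\|U\|\le C$, and $f(J)=Uf(L)BU^*$ for resolvents and exponentials. By (H2) and the maximum principle, $\|(p-J)^{-1}\|\le C$ for $\mathrm{Re}\,p\le0$. Since $\|L+L^*\|\le C$, we also have $\|e^{Jt}\|\le C$ for $|t|\le1$.

Let $U_j$ and $P_j$ denote columns. The $j$th column of $UL=JU$ gives $U_j=\frac K2(J-(L_0)_{jj})^{-1}UP_j$. Since $\|P_j\|\le k^{-1/2}$,

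$$\|U_j\|\le Ck^{-1/2},\qquad d\le CN/k.\tag{B1}$$

Put $\Sigma=\int_0^\infty e^{-Jt}e^{-J^*t}dt$. The interval $[0,1]$ gives $\Sigma\ge I/C$. For the reverse bound, the function $f(t)=\min(t,1)e^{-J^*t}v$ on $t\ge0$ solves $\dot f+J^*f=1_{[0,1]}e^{-J^*t}v$. Plancherel's theorem gives $\|f\|_{L^2}\le C\|v\|$, so $\Sigma\le CI$.

Since $J\Sigma+\Sigma J^*=I$, the matrix $X=\Sigma^{-1}$ satisfies

$$XJ+J^*X=X^2,\qquad I/C\le X\le CI,\qquad\mathrm{tr}\,X=2\sum_n\mathrm{Re}\,\lambda_n.\tag{B2}$$

This is the classical Riccati equation of minimum-energy stabilization [6]. It shows that $R^*$ is comparable to $d$. It also gives $\|e^{(J-X)t}\|\le Ce^{-t/C}$, because $v^*Xv$ has derivative $-\|Xv\|^2$ along $\dot v=(J-X)v$.

Let $L_c=L-BU^*XU$. It equals $L$ on $\ker U$ and satisfies $UL_c=(J-X)U$, so all its eigenvalues are stable. If $(p-L_c)v=f$ with $p$ imaginary, then

$$Uv=(p-J+X)^{-1}Uf,\qquad v=(p-L)^{-1}(f-BU^*XUv).$$

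Its resolvent is therefore bounded on the imaginary axis. The maximum principle and a Neumann series extend the bound to $\mathrm{Re}\,p\ge-\gamma$, after decreasing $\gamma$ if necessary.

Define the fading-memory norm by $[f]_t^2=\int_0^te^{-2\gamma(t-s)}\|f(s)\|^2ds$. Plancherel's theorem now gives

$$\dot v=L_cv+f,\quad v(0)=0\quad\Longrightarrow\quad[v]_t\le C[f]_t.\tag{B3}$$

### 2. Control of the remaining variables

The mode amplitudes $Y=Uz$ obey

$$dY=(JY+Uu+Uq)\,dt+U\,dM_1.\tag{B4}$$

Let $Y^0$ solve $dY^0=(J-X)Y^0dt+U\,dM_1$ with $Y^0(0)=Y(0)$. Put $\nu=\ell\sqrt{N/k}$. By (H1),

$$\ell^2\nu^2/\sqrt k\to0.$$

By Appendix A and Eq. (B1), the following bounds hold on $[0,T]$ with probability $1-o(1)$, uniformly over agents, for both $\Phi=P$ and $\Phi=U$:

$$\begin{gathered}
\|\Phi\xi_1\|+\|Y^0\|\le C\nu,\qquad\|P\xi_1\|_\infty\le\ell/\sqrt k,\qquad|\mathbf 1^T\xi_1|\le\ell\sqrt N,\\
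\|U\,\mathrm{diag}(\xi_2)P\|+\|UB\,\mathrm{diag}(\xi_2)U^T\|\le C\nu/\sqrt k,\\
\int_0^\infty e^{4\gamma s}\,\|\Phi e^{L_0s}\mathrm{diag}(\xi_2(t))P\|^2\,ds\le C\nu^2/k.
\end{gathered}\tag{B5}$$

Let $\tau'$ be the minimum of $\tau$, $T$, and the first time one of these bounds fails. Set $h(t)=[w]_t+[m]_t$. For $t<\tau'$, Eqs. (A1) and (B5) imply

$$\|e_n\|+[e_n]_t\le Ch,\qquad\|w\|\le C(\nu+h),\qquad\|w\|_\infty\le C(\ell+h)/\sqrt k.\tag{B6}$$

**Lemma.** *If $\delta$ is small and $N$ is large, then for $t<\tau'$,*

$$h(t)\le C\big(\nu+[Y]_t+[m]_t\big).\tag{B7}$$

*Proof.* Split $e_1=e'+e''$, where $e''(t)=\int_0^te^{L_0(t-s)}q(s)\,ds$. Equation (3) gives

$$\dot e'=L_ce'+BU^*X(Y-U\xi_1-Ue'')+\tfrac K2P(\xi_1+e'')+u.$$

Since $w=P(\xi_1+e'+e'')$, Eq. (B3) yields

$$h\le C\big(\nu+[Y]_t+[m]_t+[Pe'']_t+[Ue'']_t\big).$$

To bound the last two terms, decompose the nonlinearity as

$$z^2\bar w=\xi_2\,P\bar\xi_1+\xi_2\,P\bar e_1+e_2\bar w.\tag{B8}$$

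The first term has norm at most $C\nu$, and the third at most $\delta\|e_2\|$. By Cauchy–Schwarz, the contribution $f$ of the second term to $\Phi e''$ satisfies

$$\|f(t)\|^2\le C\int_0^te^{2\gamma(t-s)}\|\Phi e^{L_0(t-s)}\mathrm{diag}(\xi_2(s))P\|^2\,\|e_1(s)\|^2ds.$$

Multiply by $e^{2\gamma t}$, integrate, and use the last line of Eq. (B5). This gives $[f]_t\le C\nu k^{-1/2}[e_1]_t$. Altogether,

$$[\Phi e'']_t\le C\nu+C(\delta+\nu/\sqrt k)\,h.$$

For small $\delta$ and large $N$ the last term can be absorbed on the left. ∎

### 3. Error terms

Put $\Upsilon=U(\xi_2\,P\bar\xi_1)$ and $S=UB\,\mathrm{diag}(z^2)U^T$. Equation (A3), applied to each component, gives

$$\mathbb E\|\Upsilon(t)\|^2\le Cd/k\to0.$$

For $t<\tau'$ we also have $\|\Upsilon\|\le C\nu$. Equations (B5), (B6) and (B8) then give

$$\|Uq\|\le C\nu+C(\delta+\nu/\sqrt k)\,h,\tag{B9}$$

$$\|Uq\|\le C\|\Upsilon\|+\frac{C(\nu+h)^2}{\sqrt k},\qquad\|S\|\le\frac{C(\nu+h)}{\sqrt k}.\tag{B10}$$

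In Eq. (B10) we used two consequences of Eq. (B1): $\|U(e_2\bar w)\|\le Ck^{-1/2}\|e_2\|\|w\|$ and $\|U^Tv\|_\infty\le Ck^{-1/2}\|v\|$.

## Appendix C: Derivation of the Optimal Viability Curve

Define

$$V=Y^*XY,\qquad y=U^*XY,\qquad\psi_j=\mathrm{Im}(\bar y_jz_j).$$

A kick at $j$ changes $V$ by

$$\Delta_jV=2\,\mathrm{Re}(\bar y_j\Delta z_j)+2(1-\cos\alpha)\,U_j^*XU_j.$$

Write $\mathcal G$ for the drift of a process. By Eq. (B2), $2(1-\cos\alpha)\,\mathrm{tr}X=R^*\sin^2\alpha$. Hence

$$\mathcal GV=\|XY\|^2-2\sin\alpha\sum_j\beta_jm_j\psi_j+R^*\sin^2\alpha+2\,\mathrm{Re}(Y^*XUq).\tag{C1}$$

The identity $2\psi_j^2=|y_j|^2-\mathrm{Re}(\bar y_j^2z_j^2)$ gives

$$\Big|\,2\sum_j\beta_j\psi_j^2-\|XY\|^2\Big|\le\|S\|\,\|XY\|^2.\tag{C2}$$

### 1. No agent can do better

Take any agent with $\mathcal I\le xR^*T$. We first show that the error terms are small on average. From Eq. (C1),

$$\mathcal GV\ge\|Y\|^2/C-C\|m\|^2-C\|Uq\|^2.$$

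Integrate up to $\tau'$, using $0\le V\le CN$ and Eq. (B9):

$$\mathbb E\int_0^{\tau'}\|Y\|^2dt\le C(N+\mathcal I+\nu^2T)+C(\delta+\nu/\sqrt k)^2\,\mathbb E\int_0^{\tau'}h^2dt.$$

Insert this into the time integral of the square of Eq. (B7). For small $\delta$ the last term is absorbed, with a choice of $\delta$ that does not depend on $x$. Since $N\le T$ and $R^*\le C\nu^2$, we obtain $\mathbb E\int_0^{\tau'}h^2dt=O(\nu^2T)$. Equation (B10) now gives

$$\mathbb E\int_0^{\tau'}\big(\|S\|+\|Uq\|\big)\,dt=o(T).\tag{C3}$$

Next fix $\epsilon\in(0,1)$ and a large constant $\Lambda_0\ge1$. Put $\Lambda=\Lambda_0d$ and

$$f(V)=(1-\epsilon)\Lambda\ln(1+V/\Lambda),\qquad\varphi=f'(V)=\frac{1-\epsilon}{1+V/\Lambda}.$$

By Eq. (B1), $|\Delta_jV|\le4|y_j|+C/k\le(\Lambda+V)/2$ for large $N$. Also $\sum_j\beta_j(\Delta_jV)^2\le CV+CN/k^2$. Since $\ln(1+s)\ge s-s^2$ for $s\ge-1/2$,

$$\mathcal Gf\ge\varphi\,\mathcal GV-C\varphi V/\Lambda-o(1).$$

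The control term in Eq. (C1) is bounded by the information it uses:

$$2\varphi\sin\alpha\sum_j\beta_jm_j\psi_j\le\sin^2\alpha\;\dot{\mathcal I}+2\varphi^2\sum_j\beta_j\psi_j^2.$$

Combine these inequalities with Eqs. (C1) and (C2). Using $\varphi-\varphi^2\ge\epsilon\varphi$ and $\varphi^2\|XY\|^2\le C\Lambda$, we find

$$\mathcal Gf+\sin^2\alpha\;\dot{\mathcal I}\ge\varphi\Big[R^*\sin^2\alpha+\Big(\frac\epsilon C-\frac C\Lambda\Big)V\Big]-C\Lambda\|S\|-C\sqrt\Lambda\,\|Uq\|-o(1).$$

Choose $\Lambda_0$ so that $\epsilon/C-C/\Lambda\ge R^*/\Lambda$, which is possible because $R^*\le Cd$. The first term on the right is then at least $(1-\epsilon)R^*\sin^2\alpha$.

Integrate up to $\tau'$. Since $0\le f\le\Lambda\ln(1+CN)=o(dT)$, Eq. (C3) gives

$$\mathcal I\ge(1-\epsilon)R^*\,\mathbb E\tau'-o(R^*T).$$

Finally, $\mathbb E\tau'\ge\mathcal VT-o(T)$ and $\epsilon$ is arbitrary. Thus $\mathcal V\le x+o(1)$, uniformly over agents.

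### 2. An agent that attains the bound

Let the agent use

$$m_j=\frac{2\psi_j}{\sin\alpha}\tag{C4}$$

until $\tau''$, the minimum of $\tau'$ and the first time $\|Y\|\ge\ell\nu$. Afterwards it is blind.

Before $\tau''$, Eq. (B1) gives $\|m\|_\infty\le C\ell\nu/\sqrt k\to0$, so the rule is admissible. Also $\|m\|\le C\ell\nu$, so the Lemma gives $h\le C\ell\nu$. By Eqs. (B5), (B6) and (B10),

$$\|w\|_\infty=o(1),\qquad r\le C\ell^2/\sqrt k,\qquad\ell\nu\|S\|=o(1),\qquad\|Uq\|\le C\|\Upsilon\|+o(1).$$

Under Eq. (C4) we have $u=B(\bar yz^2-y)$, and Eq. (B4) becomes

$$dY=\big[(J-X)Y+S\,\overline{XY}+Uq\big]dt+U\,dM_1.$$

The forcing $S\,\overline{XY}+Uq$ has norm at most $C\nu$. Comparison with $Y^0$ therefore gives $\|Y\|\le C\nu$, well below $\ell\nu$.

One kick changes $\|Y\|$ and $\|w\|_\infty$ by $O(k^{-1/2})$. Whenever Eq. (B5) holds on $[0,T]$, both start below their stopping levels and cannot reach them. Hence $\tau''=T$ with probability $1-o(1)$.

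It remains to count the information. Since $\|m\|_\infty\to0$, Eqs. (4) and (C2) give

$$\dot{\mathcal I}=(1+o(1))\,\|XY\|^2/\sin^2\alpha.$$

Equations (C1) and (C2) give, for any fixed $\epsilon\in(0,1)$,

$$\mathcal GV\le-(1-\epsilon-o(1))\|XY\|^2+R^*\sin^2\alpha+\|Uq\|^2/\epsilon.$$

Now $\mathbb EV(0)\le Cd$ and $\mathbb E\|\Upsilon\|^2\to0$. Integrating and then letting $\epsilon\to0$ shows that operating until a time $t_1\le T$ costs at most $R^*t_1+o(R^*T)$.

Taking $t_1/T$ just below $\min(x,1)$ completes the proof of Theorem 1. ∎

## Appendix D: The Spectrum on Regular Graphs

An even unimodal density is a mixture of uniform densities on intervals $[-b,b]$. For each of these, $\chi(p)=b^{-1}\arctan[b/(p+D)]$. Thus on $\mathrm{Re}\,p\ge0$ the sign of $\mathrm{Im}\,\chi$ is opposite to that of $\mathrm{Im}\,p$. On the real axis $\chi$ is positive with negative derivative, and $\chi$ vanishes at infinity.

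It follows that, for real $K'$, the function $1-K'\chi/2$ has no zero in this half-plane if $K'<K_0$. If $K'>K_0$ it has exactly one, the simple zero $\lambda(K')$.

Define

$$\Theta(p)=(p-L_0)^{-1}-\chi(p)I=\int_0^\infty e^{-(p+D)t}\,\mathrm{diag}\big(e^{i\omega_jt}-\mathbb Ee^{i\omega t}\big)\,dt.$$

The diagonal entries are independent and centered. Taking Hilbert–Schmidt norms under the integral gives

$$\mathbb E\sup_{\mathrm{Re}\,p\ge0}\|P\Theta P\|\le\frac{\sqrt N}{kD}\to0.$$

For $s\in[0,1]$ let $W_s=I-\frac K2(\chi I+s\Theta)P$. Remove from the half-plane small disjoint discs around the finitely many limiting values of $\lambda(K\mu)$. Outside the discs $\|W_0^{-1}\|\le C$, and

$$W_s=(I-sZ)W_0,\qquad Z=\tfrac K2\Theta PW_0^{-1}.$$

Because $W_0$ commutes with $P$, we have $\|Z^2\|\le C\|P\Theta P\|\to0$. Hence $(I-sZ)^{-1}=(I+sZ)(I-s^2Z^2)^{-1}$ is bounded.

Since $p-L=(p-L_0)W_1$, this proves the resolvent bound in (H2). By the argument principle, each disc contains as many zeros of $\det W_1$ as of $\det W_0$. The latter are the numbers $\lambda(K\mu)$, and $\mu=1$ is among the eigenvalues. The discs are arbitrarily small, so Eq. (6) follows. ∎

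## Appendix E: Threshold with a Noisy Local Sensor

Put

$$\zeta=\frac{\sqrt k}{N}\sum_jz_j,\qquad Q=\sqrt k\,\Big(P-\frac{\mathbf 1\mathbf 1^T}{N}\Big).$$

Then $|\zeta|=\sqrt k\,r$, $\;\|Q\|\le C$, and $\sqrt k\,w=\zeta\mathbf 1+Qz$. We stop at $T$ or when $|\zeta|$ reaches a fixed level $\zeta_{\max}$. Until then $\|w\|\le C\sqrt{N/k}$. The statements below hold with probability tending to one, uniformly up to this stopping time.

### 1. The phases stay close to an independent sample

Attach a fair coin to each visit, and independently mark the visit with probability $a/\sqrt k$. Unmarked visits use their coin. Marked visits use a sign with mean $\sqrt k\,m_j/a$, which is allowed by Eq. (7). This reproduces the agent.

Over a window of length $T_0$, the angle obtained by summing the coins at a node and multiplying by $\alpha$ has Fourier coefficients $e^{-\beta T_0(1-\cos n\alpha)}$. Since $\alpha/\pi$ is irrational, its law tends to the uniform law as $T_0\to\infty$. Given $\epsilon>0$, fix $T_0$ so that it can be coupled to a uniform angle $\vartheta_j$ with mean squared distance at most $\epsilon$. Make these couplings independently at each node.

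For a time $t\ge T_0$ on the grid of Appendix A, use the window $[t-T_0,t]$ and define

$$z_j^\circ=z_j(t-T_0)\,e^{i\omega_jT_0+i\vartheta_j}.$$

Given the frequencies, these variables are independent and uniform. They differ from $z(t)$ for three reasons:

- The coupling of angles contributes squared norm at most $2\epsilon N$, except with exponentially small probability.
- At most $\epsilon N$ nodes have a marked visit, with the same qualification.
- The Kuramoto force contributes norm at most $CT_0\sqrt{N/k}$.

Thus $\|z(t)-z^\circ\|^2\le C\epsilon N$ at all such grid times. For $t<T_0$ the same argument starts at time zero, where each phase can be coupled to agree with a uniform one with probability $1-O(k^{-1/2})$.

For a fixed Lipschitz function $\Psi$, consider

$$\frac1N\sum_je^{i\omega_js}\,\Psi\big(z_j,\ \zeta'+(Qz)_j\big),\qquad|\zeta'|\le\zeta_{\max},\quad0\le s\le T.\tag{E1}$$

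As a function of $z$, this has Lipschitz constant $C/\sqrt N$. Replacing $z(t)$ by $z^\circ$ therefore changes it by at most $C\sqrt\epsilon$.

A uniform phase is a Lipschitz function of a standard Gaussian. A real $b$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $x$ with probability at most $2e^{-x^2/2b^2}$ [16]. At $z^\circ$, expression (E1) thus concentrates simultaneously over a polynomial grid of $(t,s,\zeta')$, and continuity fills in the gaps.

The law of $(z_j^\circ,(Qz^\circ)_j)$ does not depend on $j$. Since $k\to\infty$ and $k/N\to0$, the central limit theorem shows that it tends, with bounded second moments, to that of $(e^{i\vartheta},G)$. Here $\vartheta$ is uniform and $G$ is an independent circular complex Gaussian with $\mathbb E|G|^2=1$. As $\epsilon$ is arbitrary, expression (E1) equals

$$\Big(\frac1N\sum_je^{i\omega_js}\Big)\,\mathbb E\,\Psi(e^{i\vartheta},\zeta'+G)+o(1).\tag{E2}$$

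The error is uniform in $\zeta'$, so we may set $\zeta'=\zeta(t)$.

### 2. A closed equation for the order parameter

The forcing in Eq. (3) can be written $\sqrt k\,(\frac K2w_j+q_j+u_j)=F_k(z_j,\sqrt k\,w_j)$, where $|F_k(z,v)|\le C(1+|v|)$. On any compact subset of $\{\mathrm{Im}(z\bar v)\ne0\}$, Eq. (7) shows that $F_k$ eventually equals

$$F(z,v)=\tfrac K2(v-\bar vz^2)+ia\beta\sin\alpha\;z\,\mathrm{sgn}\,\mathrm{Im}(z\bar v).$$

Let $\rho$ be a Lipschitz cutoff with values in $[0,1]$ and compact support in that set. For large $k$,

$$|F_k-\rho F|\le C(1+|v|)(1-\rho).$$

Both $\rho F$ and the right side are Lipschitz. The limiting expectation of the right side can be made arbitrarily small, uniformly in $|\zeta'|\le\zeta_{\max}$. Hence Eq. (E2) also holds with $F_k$ in (E1) and $F$ in the limit. The same argument applied to $k\,\iota(m_j)$ shows that the information per kick is $(1+o(1))a^2/2k$.

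Averaging $F$ over the uniform phase and over $G$ gives

$$\mathcal F(\zeta)=\frac K2\zeta-\frac{2a\beta\sin\alpha}{\pi}H(\zeta),\qquad H(\zeta)=\mathbb E\,\frac{\zeta+G}{|\zeta+G|}.$$

The fluctuations of the local field thus smooth the sign rule, as dither does in relay control [17].

Now solve Eq. (3) by variation of constants with respect to $L_0$ and average over nodes. After centering the initial phases, Eq. (A2) bounds the noise in $\zeta$ by $C\ell\sqrt{k/N}\to0$. The average $N^{-1}\sum_je^{i\omega_js}$ tends to $e^{-s^2/2}$ locally uniformly. With $\Gamma(t)=e^{-Dt-t^2/2}$, whose Laplace transform is $\chi$, we obtain

$$\zeta(t)=\zeta_0\Gamma(t)+\int_0^t\Gamma(t-s)\,\mathcal F(\zeta(s))\,ds+o(1).\tag{E3}$$

The function $H$ is a Gaussian smoothing of a bounded function, so its derivatives are bounded. Expanding the Gaussian density gives $H(\zeta)=\zeta\,\mathbb E|G|+O(|\zeta|^2)$, and $\mathbb E|G|=\sqrt\pi/2$. Therefore

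$$\mathcal F(\zeta)=\tfrac12K'\zeta+O(|\zeta|^2),\qquad K'=K-\frac{2a\beta\sin\alpha}{\sqrt\pi}.$$

### 3. Stability and instability

If $a>a^*$, then $K'<K_0$. By Appendix D, $1-K'\chi/2$ has no zero in $\mathrm{Re}\,p\ge0$. The Paley–Wiener theorem [18] states that the integrable kernel $K'\Gamma/2$ then has an integrable resolvent. Equation (E3) gives

$$\sup|\zeta|\le C\zeta_0+C\sup|\zeta|^2+o(1),$$

with $C$ independent of $\zeta_{\max}$. Choose $\zeta_{\max}=1/(2C)$. Then $\sup|\zeta|\le2C\zeta_0+o(1)$. A kick moves $\zeta$ by at most $2\sqrt k/N$, so for small $\zeta_0$ the level $\zeta_{\max}$ is not reached before $T$. This proves (i).

If $a<a^*$, then $K'>K_0$. For real $x$,

$$H'(x)=\mathbb E\,\frac{(\mathrm{Im}\,G)^2}{|x+G|^3}.$$

Conditionally on $\mathrm{Im}\,G$, this is a convolution of two even unimodal functions, so it is largest at $x=0$. Hence $\mathcal F(x)\ge K'x/2$ for $x\ge0$.

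Let $x(t)$ solve Eq. (E3) without its error term. For $\zeta_0>0$ it is positive and satisfies $x\ge\zeta_0\Gamma+\frac{K'}2\Gamma*x$. If it were bounded, its Laplace transform $\hat x$ at $\lambda(K')$ would be finite and would satisfy $\hat x\ge2\zeta_0/K'+\hat x$, which is impossible.

So $x(t)$ exceeds any given $\zeta_{\max}+1$ at a finite time. Since $\mathcal F$ is Lipschitz, Gronwall's inequality forces $|\zeta|$ to reach $\zeta_{\max}$ by then. This proves (ii). ∎
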